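\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}[section]
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wh}{\widehat}
\newcommand{\dv}{\mathrm{div}\,}
\allowdisplaybreaks

\title{Blow-up and convergence of the Taylor--Hood method for the Navier--Stokes equations without skew-symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

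\begin{abstract}
\noindent We study the $P_2$--$P_1$ Taylor--Hood approximation of the three-dimensional Navier--Stokes equations with the nonlinear term $(u\cdot\nabla)u+\theta\,(\dv u)u$. The choice $\theta=1/2$ is Temam's energy-conserving form, for which the discrete solutions exist globally and converge, along a subsequence, for all finite-energy data. We show that this fails for every other $\theta$, including the convective form $\theta=0$ and the conservative form $\theta=1$. In any quasi-uniform family of meshes it suffices to subdivide one element per mesh, preserving shape regularity. Then, for every viscosity, every $s<1/2$, and a dense set of initial velocities in $H^s$, the semidiscrete kinetic energy becomes infinite within a time $O(h^2)$ on infinitely many meshes. For the convective form these data are generic in the sense of Baire. The exponent $1/2$ is sharp: on convex domains the method converges for data in $H^{1/2}$ as long as the Fujita--Kato solution exists. Finally, we prove that backward Euler time stepping restores subsequential convergence for all finite-energy data if $h/\Delta t\to0$.
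\end{abstract}

\section{Introduction}

Most finite element simulations of incompressible flow impose mass conservation only weakly. The discrete velocity is then not divergence-free, and the various ways of writing the inertial term lead to different methods. The convective form $(u\cdot\nabla)u$ is probably the most frequent choice in computations \cite{chor2017}, while the conservative form $\dv(u\otimes u)$ has the advantage of balancing linear and angular momentum. Neither conserves kinetic energy. For this reason the analysis of these methods has relied on the correction $\frac12(\dv u)u$ introduced by Temam \cite{temam1968}, or on other forms with the same cancellation. The resulting theory includes convergence to weak solutions for all finite-energy data \cite{temam-book,guermond2007} and error estimates for strong solutions \cite{hr1982}, more recently also for two-dimensional flows with data in $L^2$ \cite{lmu2022}.

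Much less is known without the correction. In \cite{phillips1959}, nonlinear instability was exhibited for a finite difference scheme for the inviscid vorticity equation, and in \cite{fornberg1973} explicit unstable solutions were found for centered approximations of the inviscid Burgers equation. Later on, the experiments in \cite{chor2017} showed that the convective and conservative finite element schemes can become unstable at high Reynolds numbers. In turn, it is pointed out in \cite[Section~3.2]{or2020} that no counterpart of the standard convergence theorem is known for these two schemes. Instability at a fixed mesh size does not settle the matter, since the energy defect is a consistency error that viscosity might absorb as $h\to0$. The question is thus whether, at fixed viscosity and fixed data, Temam's term is needed for convergence or only for its proof.

The purpose of this work is to answer this question for the lowest-order Taylor--Hood element in three dimensions. We show that the term is needed, and with exactly the coefficient $1/2$. For any other coefficient there are shape-regular, quasi-uniform meshes on which the semidiscrete solution ceases to exist almost instantly, for arbitrarily large viscosity and for data that are arbitrarily small in $H^s$, $s<1/2$ (Theorem~\ref{thm:main}). For the convective form this happens for generic data, and for all these forms the discrete energy is generically unbounded as $h\to0$. We complement this with two positive results, valid for every coefficient. The scheme converges for data in the critical space $H^{1/2}$ on the interval of existence of the strong solution (Theorem~\ref{thm:critical}). In addition, its backward Euler version has solutions that converge, along a subsequence, to a Leray--Hopf solution if the time step is large compared with the mesh size (Theorem~\ref{thm:euler}). To our knowledge, Theorem~\ref{thm:main} is the first proof of blow-up for these finite element schemes. It concerns meshes with one specially subdivided element, and we do not decide whether the same happens on uniform meshes or for higher polynomial degrees.

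Our approach is to isolate three basis functions on a small patch surrounded by larger elements. The surrounding elements absorb the divergence constraint, so that the pressure drops out of the dynamics on the patch up to a small error. To prove this we use the edge test functions of Bercovier and Pironneau \cite{bp1979}. What remains is a quadratic system with nine unknowns. It has an explicit self-similar solution generated by an idempotent, a classical mechanism for quadratic differential equations \cite{ky1979}. We verify that this solution is hyperbolic, and then employ the Lyapunov--Perron method \cite{coppel} to carry it over to the full scheme, uniformly in the number of unknowns. The positive results combine the usual energy arguments with inverse inequalities.

The paper is structured as follows. We fix the notation below and introduce the scheme in Section~\ref{sec:model}. Section~\ref{sec:patch} is devoted to the system on the reference patch, and Section~\ref{sec:blowup} to the blow-up theorem. In Section~\ref{sec:error} we derive the error estimate for critical data. The fully discrete method is treated in Section~\ref{sec:fully}.

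\subsection*{Preliminaries}

Let $\Omega\subset\R^3$ be a bounded Lipschitz polyhedron. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, $\|\cdot\|_\omega$ for the $L^2$ norm on a subset $\omega$, and $\|\cdot\|_m$ for the norm of $H^m(\Omega)$. The same symbols are used for vector fields. Let $H$ and $V$ be the closures in $L^2$ and $H^1_0$ of the smooth, compactly supported, solenoidal fields. For $0\le s\le1$ we define the complex interpolation space $V^s:=[H,V]_s\subset H^s(\Omega)^3$. Recall that $V$ is dense in $V^s$ and that
\begin{equation}\label{eq:interp}
\|v\|_{V^s}\le C\,\|v\|^{1-s}\|\nabla v\|^s\qquad\forall\,v\in V.
\end{equation}
The canonical basis of $\R^3$ is $\be_1,\be_2,\be_3$, and $\one:=\be_1+\be_2+\be_3$. For the barycentric coordinates $\lambda=(\lambda_0,\dots,\lambda_3)$ of a tetrahedron $K$ and a multi-index $\beta$ there holds
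\begin{equation}\label{eq:monomial}
\int_K\lambda^\beta=\frac{6\,|K|\,\beta!}{(|\beta|+3)!}.
\end{equation}
If $K$ has inradius $\varrho_K$, then an affine change of variables shows that quadratic polynomials satisfy
\begin{equation}\label{eq:inverse}
\|v\|_{L^\infty(K)}\le C\,|K|^{-1/2}\|v\|_K,\qquad\|\nabla v\|_K\le C\,\varrho_K^{-1}\|v\|_K,
\end{equation}
with an absolute constant. A subset of a Banach space is called residual if it contains a countable intersection of dense open sets. The letters $c$ and $C$ stand for positive constants that do not depend on the mesh size or the time step.

\section{The model problem and its approximation}\label{sec:model}

In this section we state the equations and the family of schemes to be studied.

\subsection{The model problem}

Given $\nu>0$ and $u_0\in H$, we consider
\begin{equation}\label{eq:NS}
\partial_tu-\nu\,\Delta u+(u\cdot\nabla)u+\nabla p=0,\quad\dv u=0\quad\text{in }\Omega\times(0,T),\qquad u|_{\partial\Omega}=0,\quad u(0)=u_0.
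\end{equation}
A Leray--Hopf solution is a weak solution $u\in L^\infty(0,T;H)\cap L^2(0,T;V)$, weakly continuous in $H$, such that
\begin{equation}\label{eq:LH}
\|u(t)\|^2+2\nu\int_0^t\|\nabla u\|^2\le\|u_0\|^2\qquad\forall\,t\in[0,T].
\end{equation}
For $\theta\in\R$ we set
\begin{equation*}
N(u,v):=(u\cdot\nabla)v+\theta\,(\dv u)\,v.
\end{equation*}
Thus $N(u,u)$ is the inertial term of \eqref{eq:NS} whenever $u$ is solenoidal. Integration by parts and the Sobolev inequality give, for $u,v,z\in H^1_0(\Omega)^3$,
\begin{equation}\label{eq:N}
(N(v,v),v)=\big(\theta-\tfrac12\big)\,(\dv v,|v|^2),\qquad|(N(u,v),z)|\le C\,\|\nabla u\|\,\|\nabla v\|\,\|z\|_{L^3}.
\end{equation}

\subsection{The semidiscrete scheme}

Let $h$ range over a sequence tending to zero. We call a family $\{\cT_h\}$ of conforming tetrahedral meshes of $\Omega$ \emph{admissible}, with constant $\gamma>0$, if every $K\in\cT_h$ has diameter at most $h$, inradius at least $\gamma h$, and at least one vertex in $\Omega$. The last requirement is the usual one for the stability of the Taylor--Hood pair \cite{boffi1997}. Let $X_h\subset H^1_0(\Omega)^3$ and $Q_h\subset H^1(\Omega)$ consist of the continuous piecewise quadratic fields and the continuous piecewise linear functions, respectively. We define
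\begin{equation*}
V_h:=\big\{v\in X_h:\ (\dv v,q)=0\quad\forall\,q\in Q_h\big\},
\end{equation*}
and denote by $P_h$ the $L^2$-orthogonal projector onto $V_h$. After eliminating the pressure, the scheme reads: find $u_h(t)\in V_h$ such that $u_h(0)=P_hu_0$ and
\begin{equation}\label{eq:scheme}
(\partial_tu_h,v)+\nu\,(\nabla u_h,\nabla v)+(N(u_h,u_h),v)=0\qquad\forall\,v\in V_h.
\end{equation}
This system of ordinary differential equations has a unique maximal solution on an interval $[0,T_h(u_0))$. If $T_h(u_0)$ is finite, then $\|u_h(t)\|\to\infty$ as $t\uparrow T_h(u_0)$. For $\theta=1/2$, the identity in \eqref{eq:N} shows that $u_h$ satisfies \eqref{eq:LH}, so that $T_h(u_0)=\infty$.

We record two facts for later use. First, if $z\in X_h$, then $r:=z-P_hz$ is orthogonal to $V_h$. Hence there is $q\in Q_h$ with
\begin{equation}\label{eq:multiplier}
(r,v)=(\nabla q,v)\quad\forall\,v\in X_h,\qquad\text{and in particular}\qquad\|r\|^2=(r,z)=(\nabla q,z).
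\end{equation}
Second, let $e=[x,x']$ be an edge with an endpoint in $\Omega$, let $\omega_e$ be the union of the elements containing it, and let $\lambda_x,\lambda_{x'}$ be the hat functions of its endpoints. The field $\psi_e:=\lambda_x\lambda_{x'}\,(x'-x)$ belongs to $X_h$, and with $d_e:=q(x')-q(x)$ we have
\begin{equation}\label{eq:edge}
(\nabla q,\psi_e)=\tfrac1{20}\,|\omega_e|\,d_e,\qquad\|\psi_e\|\le|x'-x|\,|\omega_e|^{1/2}.
\end{equation}
These are the test functions of \cite{bp1979}. They yield the following standard estimate.

\begin{lem}\label{lem:Ph}
On an admissible family of meshes there holds, for $m\in\{1,2\}$,
\begin{equation*}
\|y-P_hy\|+h\,\|\nabla(y-P_hy)\|\le C\,h^m\|y\|_m\qquad\forall\,y\in V\cap H^m(\Omega)^3.
\end{equation*}
\end{lem}
\begin{proof}
Let $z\in X_h$ be the Scott--Zhang interpolant \cite{sz1990} of $y$, and let $r,q$ be as in \eqref{eq:multiplier}. Taking $v=\sum_ed_e\psi_e$, where the sum is over the edges with an endpoint in $\Omega$, we find from \eqref{eq:edge} that $h\sum_ed_e^2\le C\|r\|^2$. Every element has three such edges meeting at a vertex, so $\|\nabla q\|\le C\|r\|$. Since $(\nabla q,y)=0$, it follows from \eqref{eq:multiplier} that $\|r\|\le C\|y-z\|$. Therefore $\|y-P_hy\|\le\|y-P_hz\|\le Ch^m\|y\|_m$. The gradient estimate follows by applying \eqref{eq:inverse} to $z-P_hy$.
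\end{proof}

\section{Blow-up on a reference patch}\label{sec:patch}

In this section we study an inviscid, pressureless Galerkin system on a fixed patch. Here and in Section~\ref{sec:blowup} we assume that $\theta\ne1/2$, and we put $\rho:=(1-2\theta)^{-1}$. In this section the indices $i,j,k$ always satisfy $\{i,j,k\}=\{1,2,3\}$.

\subsection{The reduced system}

Let $\wh\bb_i:=\frac43\one-3\be_i$, and let $\wh\omega$ be the tetrahedron with vertices $0,\wh\bb_1,\wh\bb_2,\wh\bb_3$. The points $\be_1,\be_2,\be_3$ lie inside the face opposite to $0$, where they form an inverted copy of that face with ratio $1/3$. We divide $\wh\omega$ into the seven tetrahedra
\begin{equation*}
K_0:=[0,\be_1,\be_2,\be_3],\qquad K_k:=[0,\be_i,\be_j,\wh\bb_k],\qquad K_k':=[0,\be_k,\wh\bb_i,\wh\bb_j]\qquad(k=1,2,3),
\end{equation*}
for which $6|K_0|=6|K_k'|=1$ and $6|K_k|=5/3$. This mesh has no interior vertices, and its only interior edges are $[0,\be_i]$. Let $\lambda_0$ and $\lambda_i$ be the hat functions of $0$ and $\be_i$, and set $\varphi_i:=\lambda_0\lambda_i$. The continuous piecewise quadratic fields vanishing on $\partial\wh\omega$ form the nine-dimensional space
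\begin{equation*}
\wh S:=\Big\{\varphi_1\,C\be_1+\varphi_2\,C\be_2+\varphi_3\,C\be_3:\ C\in\R^{3\times3}\Big\}.
\end{equation*}
We equip $\wh S$ with the $L^2(\wh\omega)$ inner product and identify each field with its matrix $C$. With $\wh\Pi$ the orthogonal projector onto $\wh S$, the reduced system is
\begin{equation}\label{eq:reduced}
v'+\wh Q(v,v)=0,\qquad\wh Q(u,v):=\wh\Pi\,N(u,v).
\end{equation}

Let us compute $\wh Q$. The function $\varphi_i$ is supported in $K_0\cup K_j\cup K_k\cup K_i'$, and $\varphi_i\varphi_j$ is supported in $K_0\cup K_k$. Moreover, $\nabla\lambda_0=-\one$ in $\wh\omega$, while $\nabla\lambda_j=\be_j$ in $K_0$ and $\nabla\lambda_j=\be_j+\frac45\be_k$ in $K_k$. Thus, setting $\kappa:=2/(3\cdot8!)$ and using \eqref{eq:monomial}, we obtain
\begin{align*}
\int\varphi_i^2&=\frac4{7!}\cdot\frac{16}3=256\,\kappa,\qquad\int\varphi_i\varphi_j=\frac2{7!}\cdot\frac83=64\,\kappa,\\
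\int\varphi_i\varphi_k\nabla\varphi_j&=\frac{6\be_j-2\cdot\one}{8!}=3\kappa\,(2\be_j-\be_i-\be_k),\\
\int\varphi_i^2\,\nabla\varphi_j&=\frac{(12\be_j-4\cdot\one)+\frac53\big(12\be_j+\frac{48}5\be_k-4\cdot\one\big)}{8!}=8\kappa\,(4\be_j-2\be_i+\be_k).
\end{align*}
Integration by parts gives in addition $\int\varphi_i\varphi_j\nabla\varphi_i=-\frac12\int\varphi_i^2\nabla\varphi_j$ and $\int\varphi_i^2\nabla\varphi_i=0$. The Gram matrix of the $\varphi_i$ is therefore $64\kappa M$, where
\begin{equation*}
M:=3I+E,\qquad E:=\one\one^{\mathrm t}.
\end{equation*}
For a field $u$ with matrix $C$, let $L(C)$ be the matrix with entries $L(C)_{mn}:=\kappa^{-1}\int(u\cdot\nabla\varphi_m)\,\varphi_n$. The above integrals give
\begin{equation}\label{eq:L}
\begin{aligned}
L(C)_{jj}&=-4\,\big(4C_{ii}+4C_{kk}-2C_{ji}-2C_{jk}+C_{ik}+C_{ki}\big),\\
L(C)_{jk}&=-4\,\big(4C_{kj}-2C_{jj}+C_{ij}\big)+8\,\big(4C_{jk}-2C_{kk}+C_{ik}\big)+3\,\big(2C_{ji}-C_{ii}-C_{ki}\big).
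\end{aligned}
\end{equation}
Since $\int(\dv u)\,\varphi_m\varphi_n=-\kappa\,(L(C)_{mn}+L(C)_{nm})$, we conclude that
\begin{equation}\label{eq:Qhat}
\wh Q(C,D)=\tfrac1{64}\,D\,\Big((1-2\theta)\,\mathrm{sym}\,L(C)+\mathrm{skw}\,L(C)\Big)M^{-1},
\end{equation}
where $\mathrm{sym}$ and $\mathrm{skw}$ denote the symmetric and skew-symmetric parts.

\subsection{The self-similar solution}

The next lemma shows that $w/(T-t)$ solves \eqref{eq:reduced} for a suitable $w$, and describes the linearization about this solution.

\begin{lem}\label{lem:spectrum}
Let $w\in\wh S$ be the field with matrix $\frac{32}{27}\rho\,(6I+E)$. Then $\wh Q(w,w)=-w$, and the operator
\begin{equation*}
\wh\cL z:=-z-\wh Q(w,z)-\wh Q(z,w)
\end{equation*}
has no eigenvalue on the imaginary axis. Moreover, $\wh\cL w=w$, and if $\theta<1/2$, then the other eight eigenvalues have negative real part.
\end{lem}
\begin{proof}
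From \eqref{eq:L} we have $L(I)=-21I-11E$ and $L(E)=-36I+12E$. Hence $C_*:=6I+E$ satisfies $L(C_*)=-54M$, and \eqref{eq:Qhat} shows that $\wh Q(w,z)=-z$ for all $z\in\wh S$. This gives $\wh Q(w,w)=-w$, $\wh\cL w=w$, and
\begin{equation*}
\wh\cL Z=-\wh Q(Z,w)=-\tfrac1{54}\,C_*\big(\mathrm{sym}\,L(Z)+\rho\,\mathrm{skw}\,L(Z)\big)M^{-1}.
\end{equation*}
We now decompose $\R^{3\times3}$ into invariant subspaces. Note that $C_*$ and $M$ act on $\one$ as $9$ and $6$, and on $\one^\perp$ as $6$ and $3$, respectively.

First, $C_*M^{-1}=2I-E/6$, so that $54\,\wh\cL I=42I+13E$ and $54\,\wh\cL E=72I-24E$. On the span of $I$ and $E$ the eigenvalues are therefore $1$ and $-2/3$. Next, let $J\ne0$ be skew-symmetric with $J\one=0$. Then \eqref{eq:L} gives $L(J)=27J$, whence $\wh\cL J=-\rho J$.

Finally, for a nonzero $n\in\one^\perp$ we define
\begin{equation*}
Z_1:=\one n^{\mathrm t},\qquad Z_2:=n\one^{\mathrm t},\qquad Z_3:=3\,\mathrm{diag}(n)-Z_1-Z_2.
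\end{equation*}
As $n$ runs through a basis of $\one^\perp$, these matrices complete $I,E,J$ to a basis of $\R^{3\times3}$. From \eqref{eq:L} we find
\begin{equation*}
L(Z_1)=24Z_1-12Z_2,\qquad L(Z_2)=-27Z_1+54Z_2+9Z_3,\qquad L(Z_3)=-18Z_1+9Z_2+9Z_3.
\end{equation*}
Transposition exchanges $Z_1$ and $Z_2$ and fixes $Z_3$, while $Z\mapsto C_*ZM^{-1}$ multiplies $Z_1,Z_2,Z_3$ by $3,1,2$. Consequently, the matrix of $18\,\wh\cL$ in the basis $Z_1,Z_2,Z_3$ is
\begin{equation*}
-\begin{pmatrix}
6+18\rho&\frac12(27-81\rho)&-\frac12(9+27\rho)\\[2pt]
2-6\rho&\frac12(9+27\rho)&\frac12(9\rho-3)\\[2pt]
0&6&6
\end{pmatrix}.
\end{equation*}
Its characteristic polynomial is $\mu^3+c_1\mu^2+c_2\mu+c_3$, with
\begin{equation*}
c_1=\tfrac12(33+63\rho),\qquad c_2=72+486\rho,\qquad c_3=1944\rho.
\end{equation*}
A root on the imaginary axis requires $c_3=0$ or $c_1c_2=c_3$. However, $\rho\ne0$ and
\begin{equation*}
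c_1c_2-c_3=27\,(567\rho^2+309\rho+44)>0,
\end{equation*}
because $309^2-4\cdot567\cdot44=-4311$. If $\theta<1/2$, then $\rho>0$ and all $c_m$ are positive. In that case the Routh--Hurwitz criterion places the three roots in the open left half-plane.
\end{proof}

We denote by $U\subset\wh S$ the real invariant subspace of $\wh\cL$ associated with the eigenvalues of positive real part, and by $D$ its closed unit ball. Thus $U=\R w$ when $\theta<1/2$. We will also need to represent the elements of $\wh S$ by solenoidal fields.

\begin{lem}\label{lem:lift}
There is a linear map $G$ from $\wh S$ into the smooth solenoidal fields compactly supported in the interior of $\wh\omega$ such that $\wh\Pi\,Gv=v$ for all $v\in\wh S$.
\end{lem}
\begin{proof}
It is enough to show that $v\in\wh S$ vanishes if it is orthogonal to all such fields. In that case $\mathrm{curl}\,v=0$ in $\wh\omega$. In $K_i'$ we have $v=\varphi_i\,C\be_i$, and hence $\nabla\varphi_i\times C\be_i=0$. The values of $\nabla\varphi_i=\lambda_0\nabla\lambda_i+\lambda_i\nabla\lambda_0$ in $K_i'$ span a plane, so $C\be_i=0$.
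\end{proof}

\subsection{A perturbation result}

Let $(X,|\cdot|)$ be a finite-dimensional Hilbert space that contains $\wh S$ isometrically, and let $\Pi$ be the orthogonal projector onto $\wh S$. We define
\begin{equation*}
Q_0(u,v):=\wh Q(\Pi u,\Pi v),\qquad\cL z:=-z-Q_0(w,z)-Q_0(z,w)=\wh\cL\,\Pi z-(I-\Pi)z.
\end{equation*}
Let $\pi_+$ be the spectral projector of $\cL$ onto $U$, and let $\pi_-:=I-\pi_+$. By Lemma~\ref{lem:spectrum}, there are constants depending on $\theta$, but not on $X$, such that
\begin{equation}\label{eq:dichotomy}
\|e^{\tau\cL}\pi_-\|+\|e^{-\tau\cL}\pi_+\|\le C\,e^{-c\tau}\qquad\forall\,\tau\ge0.
\end{equation}

\begin{lem}\label{lem:persistence}
There exist $\varepsilon_0,C_0>0$, depending only on $\theta$, with the following property. Let $0<\varepsilon\le\varepsilon_0$ and $T\in[1/2,2]$. Let $Q:X\times X\to X$ be bilinear, let $\Lambda:X\to X$ be linear, and let $F,\zeta\in X$, with
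\begin{equation*}
\max\big\{\|Q-Q_0\|,\ \|\Lambda\|,\ |F|,\ |\zeta|\big\}\le\varepsilon.
\end{equation*}
Then there is $\xi_*\in U$, depending continuously on $(Q,\Lambda,F,T,\zeta)$ and satisfying $|\xi_*|\le C_0\varepsilon$, such that the solution of
\begin{equation}\label{eq:abstract}
v'+Q(v,v)+\Lambda v+F=0
\end{equation}
with $T\,v(0)=w+\pi_-\zeta+\xi_*$ exists on $[0,T)$ and satisfies $|(T-t)\,v(t)-w|\le|w|/2$ there.
\end{lem}
\begin{proof}
We write $v=(w+z(\tau))/(T-t)$, with $T-t=Te^{-\tau}$. Then \eqref{eq:abstract} becomes $z_\tau=\cL z+\cR(\tau,z)$, where
\begin{equation*}
\cR(\tau,z):=-Q_0(z,z)-(Q-Q_0)(w+z,w+z)-Te^{-\tau}\Lambda(w+z)-T^2e^{-2\tau}F.
\end{equation*}
On the ball $|z|\le\varepsilon^{1/2}\le1$, the map $\cR(\tau,\cdot)$ is bounded by $C\varepsilon$ and has Lipschitz constant at most $C\varepsilon^{1/2}$. Consider the equation
\begin{equation*}
z(\tau)=e^{\tau\cL}\pi_-\zeta+\int_0^\tau e^{(\tau-\sigma)\cL}\pi_-\cR(\sigma,z(\sigma))\,d\sigma-\int_\tau^\infty e^{(\tau-\sigma)\cL}\pi_+\cR(\sigma,z(\sigma))\,d\sigma
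\end{equation*}
in the ball of radius $\varepsilon^{1/2}$ of the space of bounded continuous functions from $[0,\infty)$ to $X$. By \eqref{eq:dichotomy}, the right-hand side has norm at most $C\varepsilon$ and Lipschitz constant at most $C\varepsilon^{1/2}$. For small $\varepsilon_0$ it is therefore a contraction of this ball, uniformly in the parameters, and it is continuous with respect to them. Its fixed point depends continuously on the parameters, solves the differential equation, and satisfies $\sup|z|\le C\varepsilon\le|w|/2$ and $\pi_-z(0)=\pi_-\zeta$. We conclude by taking $\xi_*:=\pi_+z(0)$.
\end{proof}

\section{Blow-up of the semidiscrete approximation}\label{sec:blowup}

In this section we embed the reference patch into a given mesh and transfer the blow-up to \eqref{eq:scheme}.

\subsection{The modified meshes}

We start from an admissible family with constant $\gamma$ and select one element $K=[\ba_0,\dots,\ba_3]$ in each mesh. Let $0<\delta\le1/4$ and $\ell:=\delta h$. Throughout this subsection the constants depend only on $\gamma$ and $\theta$, and not on $\delta$.

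Placing the origin at the barycenter of $K$, we set $\bb_i:=-\delta\,\ba_i$ and
\begin{equation*}
K_\mathcal{I}:=\mathrm{conv}\big(\{\bb_i:i\in\mathcal I\}\cup\{\ba_i:i\notin\mathcal I\}\big),\qquad\emptyset\ne\mathcal I\subset\{0,1,2,3\}.
\end{equation*}
These fifteen tetrahedra form a conforming mesh of $K$ that does not subdivide its faces. Indeed, a point with barycentric coordinates $\mu_i>0$ is in exactly one way a convex combination $\sum_i(\beta_i\ba_i+\beta_i'\bb_i)$ with $\beta_i\beta_i'=0$ and $\beta'\ne0$. The coefficients are $\beta_i=(\mu_i-\sigma)_+$ and $\beta_i'=(\sigma-\mu_i)_+/\delta$, where $\sigma$ is the unique positive root of $4\delta\sigma=(1+\delta)\sum_i(\sigma-\mu_i)_+$. On $\partial K$ this equation has no positive root, so only $\beta'=0$ is possible. If $\mathcal I$ has $m$ elements, then
\begin{equation}\label{eq:volumes}
|K_\mathcal{I}|=\tfrac14\,\delta^{m-1}\big(m-(4-m)\delta\big)\,|K|.
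\end{equation}

We call $\omega:=[\bb_0,\dots,\bb_3]$ the \emph{core}. It is the image of $\wh\omega$ under the affine map $x=\bb_0+\ell B\wh x$ that sends $\wh\bb_i$ to $\bb_i$. The matrix $B$ is independent of $\delta$, and $\|B\|+\|B^{-1}\|\le C$. We divide $\omega$ into the images of the seven reference tetrahedra. This cuts the face $[\bb_1,\bb_2,\bb_3]$ into seven triangles, and we divide the neighbor $K_{\{1,2,3\}}$ by joining them to $\ba_0$. In total, $K$ is replaced by $27$ elements. The resulting conforming mesh is denoted by $\cT_h^\delta$, and all finite element spaces in this section refer to it.

The elements in $\omega$ have volume comparable to $\ell^3$ and inradius comparable to $\ell$. The other elements $K'$ satisfy
\begin{equation}\label{eq:outer}
|K'|\ge c\,\delta^2h^3=c\,\delta^{-1}\ell^3,\qquad\varrho_{K'}\ge c\,\ell.
\end{equation}
This follows from \eqref{eq:volumes} and $\varrho_{K'}=3|K'|/|\partial K'|$, upon noting that $|\partial K'|\le C\delta h^2$ when $K'$ has three vertices in $\omega$. Every new element has a vertex in the interior of $K$. Hence, for fixed $\delta$, the family $\{\cT_h^\delta\}$ is again admissible.

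Let $S_h$ be the space of fields in $X_h$ that vanish outside $\omega$, and let $\Pi$ be the $L^2$-orthogonal projector onto $S_h$. The next lemma shows that the core decouples both from the pressure and from the rest of the mesh.

\begin{lem}\label{lem:decoupling}
For all $u,v\in X_h$, and all $g\in L^2(\Omega)^3$ vanishing outside $\omega$, there hold
\begin{align}
\|v-\Pi v\|_\omega&\le C\delta^{1/2}\|v\|,\label{eq:dec1}\\
\|P_hg-\Pi g\|&\le C\delta^{1/2}\|g\|,\label{eq:dec2}\\
\|P_hN(u,v)-\Pi N(\Pi u,\Pi v)\|&\le C\delta^{1/2}\ell^{-5/2}\|u\|\,\|v\|.\label{eq:dec3}
\end{align}
\end{lem}
\begin{proof}
Every Lagrange node on $\partial\omega$ belongs to an element outside $\omega$. By \eqref{eq:inverse} and \eqref{eq:outer}, the values of $v$ at these nodes are bounded by $C\delta^{1/2}\ell^{-3/2}\|v\|$. Let $\widetilde v\in S_h$ agree with $v$ at the three nodes interior to $\omega$. Then $\|v-\Pi v\|_\omega\le\|v-\widetilde v\|_\omega\le C\delta^{1/2}\|v\|$, which is \eqref{eq:dec1}.

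Next, we set $z:=\Pi g$ and $r:=z-P_hz$, so that $P_hg-\Pi g=P_h(g-\Pi g)-r$. For $v\in X_h$, \eqref{eq:dec1} gives
\begin{equation*}
(g-\Pi g,v)=(g-\Pi g,v-\Pi v)\le C\delta^{1/2}\|g\|\,\|v\|,
\end{equation*}
and this bounds $P_h(g-\Pi g)$. In turn, let $q$ be associated with $r$ as in \eqref{eq:multiplier}. An edge $e\subset\partial\omega$ has length at most $\ell$, and $|\omega_e|\ge c\delta^{-1}\ell^3$ by \eqref{eq:outer}. Taking $v=\psi_e$ in \eqref{eq:multiplier} and using \eqref{eq:edge}, we get
\begin{equation*}
|d_e|\le20\,\ell\,|\omega_e|^{-1/2}\|r\|\le C\delta^{1/2}\ell^{-1/2}\|r\|.
\end{equation*}
These edges connect all seven vertices of the mesh in $\omega$. Therefore $\|\nabla q\|_\omega\le C\delta^{1/2}\|r\|$, and
\begin{equation*}
\|r\|^2=(\nabla q,z)\le C\delta^{1/2}\|r\|\,\|g\|.
\end{equation*}
This proves \eqref{eq:dec2}.

Finally, \eqref{eq:inverse} gives $\|N(u,v)\|_{K'}\le C|K'|^{-1/2}\varrho_{K'}^{-1}\|u\|_{K'}\|v\|_{K'}$ on every element, whence
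\begin{equation*}
\|N(u,v)\|_\omega\le C\ell^{-5/2}\|u\|_\omega\|v\|_\omega,\qquad\|N(u,v)\|_{\Omega\setminus\omega}\le C\delta^{1/2}\ell^{-5/2}\|u\|\,\|v\|.
\end{equation*}
Together with \eqref{eq:dec1}, these bounds imply $\|N(u,v)-N(\Pi u,\Pi v)\|\le C\delta^{1/2}\ell^{-5/2}\|u\|\,\|v\|$. Applying \eqref{eq:dec2} to $g=N(\Pi u,\Pi v)$ we obtain \eqref{eq:dec3}.
\end{proof}

For a field $\wh v$ on $\wh\omega$, we define $(\cJ\wh v)(x):=\ell^{-3/2}B\,\wh v(\wh x)$ in $\omega$, extended by zero. The map $\cJ$ preserves solenoidal test fields and takes $\wh S$ onto $S_h$. Since the projectors act componentwise, and by the chain rule,
\begin{equation}\label{eq:covariance}
\Pi\,\cJ=\cJ\,\wh\Pi,\qquad N(\cJ\wh u,\cJ\wh v)=\ell^{-5/2}\,\cJ N(\wh u,\wh v).
\end{equation}
We equip $X_h$ with the Hilbert norm $|v|:=|\det B|^{-1/2}\|B^{-1}v\|$, which is uniformly equivalent to $\|v\|$. In this norm $\Pi$ is still orthogonal and $\cJ:\wh S\to S_h$ is an isometry. Identifying $\wh S$ with $S_h$ through $\cJ$, we are in the setting of Lemma~\ref{lem:persistence} with $X=X_h$. Moreover, \eqref{eq:covariance} shows that
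\begin{equation}\label{eq:Q0}
Q_0(u,v)=\ell^{5/2}\,\Pi N(\Pi u,\Pi v).
\end{equation}

\subsection{Blow-up on a single mesh}

Given $R\ge1$, we introduce an amplitude, a time scale, and a family of smooth solenoidal fields supported in the core:
\begin{equation*}
\alpha_h:=R\,\nu\,\ell^{1/2},\qquad t_h:=\frac{\ell^2}{R\,\nu},\qquad g_h(\xi):=\alpha_h\,\cJ G(w+\xi)\quad(\xi\in D).
\end{equation*}
In the next lemma, $y$ represents the part of the datum that is resolved by the mesh, and $r$ is a small remainder.

\begin{lem}\label{lem:single}
There exist $\delta\in(0,1/4]$, $R\ge1$, and $c_*>0$, depending only on $\gamma$ and $\theta$, with the following property. For each $\nu>0$ and $Y\ge0$ there is $h_0(Y)>0$ such that, for $h\le h_0(Y)$, the following hold for the data
\begin{equation*}
u_0=y+g_h(\xi)+r,\qquad\xi\in D,\qquad y\in V,\ \|\nabla y\|\le Y,\qquad r\in H,\ \|r\|\le c_*\alpha_h.
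\end{equation*}
\begin{itemize}
\item[(i)] There is a continuous map $(\xi,y,r)\mapsto\Phi_h(\xi,y,r)\in D$ such that $T_h(u_0)=t_h$ whenever $\xi=\Phi_h(\xi,y,r)$.
\item[(ii)] If $\theta<1/2$ and $\xi=0$, then $T_h(u_0)\le2t_h$.
\end{itemize}
\end{lem}
\begin{proof}
We fix $\varepsilon\in(0,\varepsilon_0]$, depending only on $\theta$, such that
\begin{equation}\label{eq:eps}
(C_0+\|\pi_+\|)\,\varepsilon\le\min\{1,|w|/2\}.
\end{equation}
Define $A_h:X_h\to V_h$ by $(A_hu,v)=(\nabla u,\nabla v)$ for all $v\in V_h$. Then \eqref{eq:scheme} is the equation $u_h'+\nu A_hu_h+P_hN(u_h,u_h)=0$. We may regard it as posed in $X_h$, since it leaves $V_h$ invariant. Let $y_h:=P_hy$ and $u_h(t)=y_h+\alpha_h\,v(t/t_h)$. Using $\alpha_ht_h=\ell^{5/2}$, we find that $v$ solves \eqref{eq:abstract} with
\begin{gather*}
Q=\ell^{5/2}P_hN,\qquad\Lambda v=t_h\big(\nu A_hv+P_hN(y_h,v)+P_hN(v,y_h)\big),\\
F=\frac{t_h}{\alpha_h}\big(\nu A_hy_h+P_hN(y_h,y_h)\big).
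\end{gather*}
Its initial value is $v(0)=\alpha_h^{-1}P_h(g_h(\xi)+r)=:w+\xi+e$.

We now choose the parameters. By \eqref{eq:dec3} and \eqref{eq:Q0}, we have $\|Q-Q_0\|\le C\delta^{1/2}$. By \eqref{eq:dec2}, \eqref{eq:covariance}, and Lemma~\ref{lem:lift}, we have $|e|\le C(\delta^{1/2}+c_*)$. We fix $\delta$ and $c_*$ so that $\|Q-Q_0\|\le\varepsilon$ and $|e|\le\varepsilon/2$. Next, \eqref{eq:inverse} gives $\|A_hv\|\le C\ell^{-1}\|\nabla v\|\le C\ell^{-2}\|v\|$, and we fix $R$ so that $\nu t_hA_h$ has norm at most $\varepsilon/2$. From now on the constants may depend on $\delta$, $R$, and $\nu$. Lemma~\ref{lem:Ph}, the Sobolev inequality, and the inverse inequalities yield
\begin{equation*}
\|\nabla y_h\|\le CY,\qquad\|y_h\|_{L^\infty}\le Ch^{-1/2}Y,\qquad\|N(y_h,v)\|+\|N(v,y_h)\|\le Ch^{-3/2}Y\|v\|.
\end{equation*}
Consequently,
\begin{equation*}
\|\Lambda\|\le\frac\varepsilon2+Ch^{1/2}Y,\qquad|F|\le Ch^{3/2}\big(h^{-1}Y+h^{-1/2}Y^2\big).
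\end{equation*}
Both quantities are at most $\varepsilon$ if $h\le h_0(Y)$, so Lemma~\ref{lem:persistence} applies.

To prove (i), we take $T=1$ and $\zeta=e$, and set $\Phi_h:=\xi_*-\pi_+e$. This map is continuous, and it takes values in $D$ by \eqref{eq:eps}. If $\xi=\Phi_h$, then $v(0)=w+\pi_-e+\xi_*$. Hence $v$ blows up at time $1$, and $u_h$ blows up at time $t_h$.

To prove (ii), we take $T\in[1/2,3/2]$ and $\zeta=Te$. Since $U=\R w$, we can write $\xi_*-T\pi_+e=\chi(T)\,w$. The function $\chi$ is continuous, and $|\chi|\le1/2$ by \eqref{eq:eps}. Thus $T=1+\chi(T)$ for some $T\in[1/2,3/2]$. For this value, $Tv(0)=Tw+Te=w+\pi_-\zeta+\xi_*$, and $u_h$ blows up at time $Tt_h$.
\end{proof}

\subsection{The main result}

It remains to produce a single datum that works on infinitely many meshes. This is possible because, by \eqref{eq:interp} and scaling,
\begin{equation}\label{eq:bump}
\max_{\xi\in D}\|g_h(\xi)\|_{V^s}\le C\,\nu\,h^{1/2-s},
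\end{equation}
which tends to zero for $s<1/2$.

\begin{thm}\label{thm:main}
Let $\theta\ne1/2$, and let $\{\cT_h\}$ be any admissible family of meshes of $\Omega$, with constant $\gamma$. There is $\delta>0$, depending only on $\gamma$ and $\theta$, such that the scheme \eqref{eq:scheme} on the admissible family $\{\cT_h^\delta\}$ has the following properties for every $\nu>0$ and every $s\in[0,1/2)$.
\begin{itemize}
\item[(i)] The set
\begin{equation*}
\cB:=\big\{u_0\in V^s:\ T_h(u_0)\le h^2/\nu\ \text{ for infinitely many }h\big\}
\end{equation*}
is dense in $V^s$.
\item[(ii)] If $\theta<1/2$, in particular for the convective form, then $\cB$ is residual in $V^s$.
\item[(iii)] For all $u_0$ in a residual subset of $V^s$,
\begin{equation*}
\limsup_{h\to0}\ \sup\big\{\|u_h(t)\|:\ 0\le t<\min\{T_h(u_0),h^2/\nu\}\big\}=\infty.
\end{equation*}
\end{itemize}
\end{thm}
\begin{proof}
We take $\delta,R,c_*$ from Lemma~\ref{lem:single} and note that $2t_h\le h^2/\nu$.

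(i) Let $y\in V$ and $\sigma>0$. Using \eqref{eq:bump}, we choose mesh sizes $h_1>h_2>\cdots$ inductively. Writing $g_j:=g_{h_j}$, we require that
\begin{gather*}
h_j\le h_0\Big(\|\nabla y\|+\sum_{i<j}\max_D\|\nabla g_i\|\Big),\qquad\max_D\|g_j\|_{V^s}\le2^{-j}\sigma,\\
\max_D\|g_j\|\le2^{-j}c_*\,\alpha_{h_i}\qquad\forall\,i<j.
\end{gather*}
For a sequence $(\xi_j)\in D^{\mathbb N}$, we define
\begin{equation*}
u_0:=y+\sum_{i\ge1}g_i(\xi_i),\qquad y_j:=y+\sum_{i<j}g_i(\xi_i),\qquad r_j:=\sum_{i>j}g_i(\xi_i).
\end{equation*}
Then $\|u_0-y\|_{V^s}\le\sigma$, and the decomposition $u_0=y_j+g_j(\xi_j)+r_j$ satisfies the hypotheses of Lemma~\ref{lem:single} on the mesh of size $h_j$. The series converge uniformly on $D^{\mathbb N}$. Hence
\begin{equation*}
(\xi_j)_{j\ge1}\ \longmapsto\ \big(\Phi_{h_j}(\xi_j,y_j,r_j)\big)_{j\ge1}
\end{equation*}
is a continuous map of $D^{\mathbb N}$ into itself in the product topology. This set is convex and compact, so the Schauder--Tychonoff theorem provides a fixed point. For the corresponding datum, $T_{h_j}(u_0)=t_{h_j}$ for every $j$, and thus $u_0\in\cB$. Since $V$ is dense in $V^s$, (i) follows.

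(ii) For $m\ge1$, let $\mathcal O_m$ be the interior in $V^s$ of the set of $u_0$ such that $T_h(u_0)\le h^2/\nu$ for some $h\le1/m$. Given $y\in V$, Lemma~\ref{lem:single}(ii) shows that $y+g_h(0)\in\mathcal O_m$ for all small $h$. By \eqref{eq:bump}, these data converge to $y$ in $V^s$. Therefore each $\mathcal O_m$ is open and dense, and $\bigcap_m\mathcal O_m\subset\cB$.

(iii) Consider the set of $u_0\in V^s$ such that $\|u_h(t)\|>m$ for some $h\le1/m$ and some $t<\min\{T_h(u_0),h^2/\nu\}$. It is open, by continuous dependence on the initial value for ordinary differential equations. It is dense because it contains $\cB$. Intersecting over $m\ge1$ completes the proof.
\end{proof}

\begin{rem}
Taking $y=0$ in the proof of (i) gives data of arbitrarily small norm in $V^s$. If the selected elements shrink to a point, then these data are smooth away from that point. The blow-up is caused by the discretization, since every Leray--Hopf solution satisfies \eqref{eq:LH}.
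\end{rem}

\begin{rem}
Grad-div stabilization with a fixed parameter $\mu\ge0$ does not prevent the blow-up. Adding $\mu\,(\dv u_h,\dv v)$ to \eqref{eq:scheme} only replaces $\nu A_h$ by an operator that obeys the same bounds with $\nu+\mu$ in place of $\nu$. The proofs then apply with $R$ depending also on $\mu/\nu$.
\end{rem}

\section{Error analysis for critical data}\label{sec:error}

In this section we show that Theorem~\ref{thm:main} does not extend to $s=1/2$. We assume that $\Omega$ is convex, while $\theta\in\R$ and the admissible family of meshes are arbitrary. We use the energy norm
\begin{equation*}
\|v\|_\cE:=\|v\|_{L^\infty(0,T;L^2)}+\|\nabla v\|_{L^2(0,T;L^2)}.
\end{equation*}
We first consider the linear problem. Given $z_0\in H$ and $f\in L^2(0,T;L^{6/5})$, let $z$ be the weak solution of the unsteady Stokes problem with initial value $z_0$ and force $f$. Let $z_h(t)\in V_h$ solve
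\begin{equation}\label{eq:stokes}
(\partial_tz_h,v)+\nu\,(\nabla z_h,\nabla v)=(f,v)\quad\forall\,v\in V_h,\qquad z_h(0)=P_hz_0.
\end{equation}

\begin{lem}\label{lem:stokes}
If $z_0\in V^{1/2}$ and $f\in L^2(0,T;L^{3/2})$, then $\|z-z_h\|_\cE=o(h^{1/2})$ as $h\to0$.
\end{lem}
\begin{proof}
The energy estimates for $z$ and $z_h$ give
\begin{equation}\label{eq:end0}
\|z-z_h\|_\cE\le C\big(\|z_0\|+\|f\|_{L^2(0,T;L^{6/5})}\big).
\end{equation}
Suppose next that $z_0\in V$ and $f\in L^2(0,T;L^2)$. On a convex polyhedron, the steady Stokes problem with force in $L^2$ has its solution in $H^2\times H^1$ \cite{dauge1989}. Hence the norms of $z$ in $L^\infty(0,T;V)\cap L^2(0,T;H^2)$, of $\partial_tz$ in $L^2(0,T;L^2)$, and of the pressure $p$ in $L^2(0,T;H^1)$ are bounded by the data. The difference $e:=P_hz-z_h$ vanishes at $t=0$ and satisfies
\begin{equation*}
(\partial_te,v)+\nu\,(\nabla e,\nabla v)=\nu\,(\nabla(P_hz-z),\nabla v)+(p-q,\dv v)\qquad\forall\,v\in V_h,\ q\in Q_h.
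\end{equation*}
Choosing $v=e$ and $q$ an interpolant of $p$, and using Lemma~\ref{lem:Ph}, we deduce that
\begin{equation}\label{eq:end1}
\|z-z_h\|_\cE\le Ch\,\big(\|\nabla z_0\|+\|f\|_{L^2(0,T;L^2)}\big).
\end{equation}
Interpolating between \eqref{eq:end0} and \eqref{eq:end1}, we see that the linear maps $(z_0,f)\mapsto h^{-1/2}(z-z_h)$ are uniformly bounded on $V^{1/2}\times L^2(0,T;L^{3/2})$. By \eqref{eq:end1} they tend to zero on a dense subspace, and hence everywhere.
\end{proof}

For $u_0\in V^{1/2}$, problem \eqref{eq:NS} has a solution in $L^4(0,T;V)$ for some $T>0$. This is the solution of Fujita and Kato \cite{fk1964}. In our setting it is obtained by contraction, because $\|(u\cdot\nabla)u\|_{L^{3/2}}\le C\|\nabla u\|^2$ and, by the interpolation just used, the Stokes solution operator maps $V^{1/2}\times L^2(0,T;L^{3/2})$ into $L^4(0,T;V)$.

\begin{thm}\label{thm:critical}
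Let $u_0\in V^{1/2}$, and let $u$ be a Leray--Hopf solution of \eqref{eq:NS} that belongs to $L^4(0,T;V)$. Then $T_h(u_0)>T$ for all sufficiently small $h$, and
\begin{equation*}
\|u-u_h\|_\cE=o(h^{1/2})\qquad\text{as }h\to0.
\end{equation*}
\end{thm}
\begin{proof}
Let $z_h$ solve \eqref{eq:stokes} with $z_0=u_0$ and $f=-N(u,u)\in L^2(0,T;L^{3/2})$. The corresponding Stokes solution is $u$ itself, so $\eta:=u-z_h$ satisfies $\|\eta\|_\cE=o(h^{1/2})$ by Lemma~\ref{lem:stokes}. We set $e:=u_h-z_h$ and $d:=u_h-u=e-\eta$. Subtracting \eqref{eq:stokes} from \eqref{eq:scheme} and testing with $e$, we get
\begin{equation*}
\frac12\frac{d}{dt}\|e\|^2+\nu\,\|\nabla e\|^2=-\big(N(d,u)+N(u,d)+N(d,d),e\big),\qquad e(0)=0.
\end{equation*}
We employ \eqref{eq:N}, together with $\|e\|_{L^3}\le C\|e\|^{1/2}\|\nabla e\|^{1/2}$ for the first two terms and $\|e\|_{L^3}\le Ch^{-1/2}\|e\|$ for the last one. By Young's inequality, the right-hand side is at most
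\begin{equation*}
\frac\nu8\|\nabla d\|^2+\frac\nu4\|\nabla e\|^2+C\|\nabla u\|^4\|e\|^2+C_1h^{-1/2}\|e\|\,\|\nabla d\|^2.
\end{equation*}
Thus, as long as $C_1\|e\|\le\nu h^{1/2}/8$, there holds
\begin{equation*}
\frac{d}{dt}\|e\|^2+\frac\nu2\|\nabla e\|^2\le\nu\,\|\nabla\eta\|^2+C\|\nabla u\|^4\|e\|^2.
\end{equation*}
On any initial time interval on which this condition holds, Gr\"onwall's lemma bounds the energy norm of $e$ by $C\|\eta\|_\cE=o(h^{1/2})$. For small $h$ the condition therefore holds with strict inequality, and by continuity it persists up to time $T$. It follows that $u_h$ exists beyond $T$ and that $\|u-u_h\|_\cE\le C\|\eta\|_\cE$.
\end{proof}

\section{Fully discrete approximation}\label{sec:fully}

The blow-up in Theorem~\ref{thm:main} takes place on the time scale $h^2$. In this section we show that an implicit step much longer than $h$ suppresses it. The domain need not be convex, and $\theta$ and the admissible family of meshes are again arbitrary. Let $\Delta t=T/n_T$, with $n_T\in\mathbb N$. The backward Euler method starts from $u_h^0=P_hu_0$ and seeks $u_h^n\in V_h$, $n=1,\dots,n_T$, such that
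\begin{equation}\label{eq:euler}
\frac1{\Delta t}\,(u_h^n-u_h^{n-1},v)+\nu\,(\nabla u_h^n,\nabla v)+(N(u_h^n,u_h^n),v)=0\qquad\forall\,v\in V_h.
\end{equation}
We denote by $\bar u_h$ the function equal to $u_h^n$ on $((n-1)\Delta t,n\Delta t]$.

We begin by estimating the energy defect. For $v\in V_h$, we may subtract from $|v|^2$ its Scott--Zhang interpolant in $Q_h$ in the first formula of \eqref{eq:N}. Using also $\|v\|_{L^\infty}\le Ch^{-1/2}\|\nabla v\|$, we obtain
\begin{equation}\label{eq:defect}
|(N(v,v),v)|\le Ch\,\|\nabla v\|\,\big\|\nabla|v|^2\big\|\le C_2\,h^{1/2}\|\nabla v\|^3\qquad\forall\,v\in V_h.
\end{equation}

\begin{thm}\label{thm:euler}
Let $u_0\in H$, and assume that
\begin{equation*}
\mu:=C_2\,\|u_0\|\,\Big(\frac{h}{\nu^3\,\Delta t}\Big)^{1/2}\le\frac12.
\end{equation*}
Then \eqref{eq:euler} has a solution satisfying
\begin{equation}\label{eq:energy}
\|u_h^n\|^2+2(1-\mu)\,\nu\,\Delta t\,\|\nabla u_h^n\|^2\le\|u_h^{n-1}\|^2,\qquad n=1,\dots,n_T.
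\end{equation}
Moreover, if $\Delta t\to0$ and $h/\Delta t\to0$, then every sequence of such solutions $\bar u_h$ has a subsequence that converges in $L^2(0,T;L^2)$ to a Leray--Hopf solution of \eqref{eq:NS}.
\end{thm}
\begin{proof}
We may assume that $u_0\ne0$, and we set $r_*:=\|u_0\|\,(\nu\Delta t)^{-1/2}$. By \eqref{eq:defect},
\begin{equation}\label{eq:ball}
|(N(v,v),v)|\le\mu\,\nu\,\|\nabla v\|^2\qquad\text{if }v\in V_h\text{ and }\|\nabla v\|\le r_*.
\end{equation}
Suppose that $\|u_h^{n-1}\|\le\|u_0\|$. If $\|\nabla v\|=r_*$, then the left-hand side of \eqref{eq:euler}, with $v$ in place of $u_h^n$, is at least
\begin{equation*}
-\frac{\|u_0\|^2}{4\Delta t}+\frac\nu2\,r_*^2=\frac{\|u_0\|^2}{4\Delta t}>0.
\end{equation*}
Brouwer's theorem then provides a solution with $\|\nabla u_h^n\|\le r_*$. Testing \eqref{eq:euler} with $u_h^n$ and using \eqref{eq:ball} gives \eqref{eq:energy}, which allows us to continue by induction.

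The passage to the limit is classical, cf.\ \cite[Chapter~III]{temam-book}. By \eqref{eq:energy}, $\bar u_h$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1_0)$. Summing \eqref{eq:euler} over $m$ consecutive steps and using \eqref{eq:N}, we have, for $n\ge1$,
\begin{equation*}
\|u_h^{n+m}-u_h^n\|^2\le C\,\Delta t\sum_{k=n+1}^{n+m}\big(1+\|\nabla u_h^k\|^2\big)\,\|\nabla(u_h^{n+m}-u_h^n)\|.
\end{equation*}
We multiply by $\Delta t$ and sum over $n$. Each $k$ occurs for at most $m$ values of $n$, so the Cauchy--Schwarz inequality gives
\begin{equation*}
\int_0^{T-\sigma}\|\bar u_h(t+\sigma)-\bar u_h(t)\|^2\,dt\le C\,\sigma^{1/2}
\end{equation*}
for $\sigma=m\Delta t$. The left-hand side is affine in $\sigma$ between these values, so the bound holds for all $\sigma\in(0,T)$. By \cite[Theorem~5]{simon1987}, boundedness in $L^2(0,T;H^1_0)$ and this translation estimate imply relative compactness in $L^2(0,T;L^2)$. Thus a subsequence converges to some $u$, strongly in $L^2(0,T;L^2)$ and weakly in $L^2(0,T;H^1_0)$. By interpolation it also converges strongly in $L^2(0,T;L^3)$. The constraint defining $V_h$ passes to the limit, and hence $\dv u=0$.

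Let $\phi\in C_c^\infty([0,T)\times\Omega)^3$ be solenoidal. We test \eqref{eq:euler} with $P_h\phi((n-1)\Delta t)$ and sum by parts in time. By Lemma~\ref{lem:Ph}, these test functions converge to $\phi$ in $L^\infty(0,T;H^1_0)$. In turn, $N(\bar u_h,\bar u_h)$ converges weakly to $(u\cdot\nabla)u$ in $L^1(0,T;L^{6/5})$. Therefore $u$ is a weak solution with initial value $u_0$. Finally, since $\mu\to0$, summing \eqref{eq:energy} yields \eqref{eq:LH} for almost every $t$, and then for every $t$ by weak continuity.
\end{proof}

\begin{rem}
Some lower bound on the time step is needed for energy stability. For fixed $h$ and $\Delta t\to0$, the solution of \eqref{eq:euler} obtained at each step from the implicit function theorem converges to the solution of \eqref{eq:scheme}, uniformly on compact subsets of $[0,T_h(u_0))$. Hence, for the meshes and data of Theorem~\ref{thm:main}(iii), the energy of this solution is unbounded as $h\to0$ if $\Delta t$ decreases sufficiently fast. We do not claim that the condition $h/\Delta t\to0$ is optimal.
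\end{rem}

\end{document}
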